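# A short proof of the Lack–Rosický characterization of homotopy locally presentable enriched categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal V$ be a combinatorial monoidal model category in which all objects are cofibrant. Assuming Vopěnka's principle, Lack and Rosický proved that a fibrant $\mathcal V$-category is homotopy locally presentable if and only if it admits a Dwyer–Kan equivalence to the fibrant-cofibrant objects of a combinatorial model $\mathcal V$-category. We prove the full theorem with five short lemmas and standard facts about model categories. We also show that Vopěnka's principle cannot be removed: for simplicial sets, the characterization is equivalent to it.

## 1. The theorem

### Definitions

Throughout, $\mathcal V$ is a combinatorial symmetric monoidal model category, with unit $I$, in which every object is cofibrant. We work with sets and classes, with global choice.

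We write $\mathcal K_0$ for the underlying category of a $\mathcal V$-category $\mathcal K$, $X\cdot B$ for a copower, and $G*S$ for a weighted colimit. For a model $\mathcal V$-category $\mathcal M$, the full subcategory of fibrant-cofibrant objects is $\operatorname{Int}\mathcal M$. For a small $\mathcal V$-category $\mathcal D$, we give $\widehat{\mathcal D}=[\mathcal D^{\mathrm{op}},\mathcal V]$ the projective model structure. Its representable objects are $y_d$, and $q\colon Q\to 1$ is an enriched cofibrant replacement on it.

The following definitions are those of [LR]. A $\mathcal V$-category is *fibrant* if its hom-objects are fibrant. Its homotopy category has hom-sets $\operatorname{Ho}\mathcal V(I,\mathcal K(X,Y))$. A $\mathcal V$-functor between fibrant $\mathcal V$-categories is a *Dwyer–Kan equivalence* if it is a weak equivalence on hom-objects and essentially surjective on homotopy categories.

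Let $\mathcal K$ be fibrant, $S\colon\mathcal D\to\mathcal K$ a small diagram, and $G\in\widehat{\mathcal D}$ a cofibrant weight. A cocone $\delta\colon G\to\mathcal K(S,C)$ is a *homotopy colimit* if the induced map
$$\beta_\delta\colon\mathcal K(C,X)\longrightarrow\widehat{\mathcal D}(G,\mathcal K(S,X))$$
is a weak equivalence for every $X\in\mathcal K$. We call $\mathcal K$ *homotopy cocomplete* if such a cocone exists for all $S$ and $G$.

A homotopy colimit is *$\lambda$-filtered* if $\mathcal D$ is the free $\mathcal V$-category on a $\lambda$-filtered category and $G$ is a cofibrant replacement of the constant weight $\Delta I$. Here and below, $\lambda$ is a regular cardinal. An object $A$ is *homotopy $\lambda$-presentable* if $\mathcal K(A,-)\colon\mathcal K\to\operatorname{Int}\mathcal V$ preserves $\lambda$-filtered homotopy colimits.

For a small full subcategory $\iota\colon\mathcal A\hookrightarrow\mathcal K$, put $EX=\mathcal K(\iota,X)\in\widehat{\mathcal A}$. Call $\mathcal A$ *homotopy dense* if $QE\colon\mathcal K\to\widehat{\mathcal A}$ is a weak equivalence on hom-objects. Finally, $\mathcal K$ is *homotopy locally $\lambda$-presentable* if it is homotopy cocomplete and has a small homotopy dense subcategory of homotopy $\lambda$-presentable objects.

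We use Vopěnka's principle in the following standard form [AR, Lemma 6.3].

> **(VP)** For every family $(X_\alpha)_{\alpha\in\mathrm{Ord}}$ of objects of a locally presentable category, there is a morphism $X_\beta\to X_\alpha$ for some $\beta<\alpha$.

### Results

**Theorem A.** *For a fibrant $\mathcal V$-category $\mathcal K$, consider these conditions.*

- **(a)** *$\mathcal K$ is homotopy cocomplete and has a small homotopy dense subcategory.*
- **(b)** *$\mathcal K$ is homotopy locally $\lambda$-presentable for some $\lambda$.*
- **(c)** *There is a Dwyer–Kan equivalence $\mathcal K\to\operatorname{Int}\mathcal M$ for some combinatorial model $\mathcal V$-category $\mathcal M$.*
- **(d)** *There is such an equivalence with $\mathcal M$ an enriched left Bousfield localization of some $\widehat{\mathcal A}$ at a set of morphisms.*

*Then (d) ⇒ (c) ⇒ (b) ⇒ (a). Under (VP), also (a) ⇒ (d).*

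The equivalence of (b), (c) and (d) is the main theorem of Lack and Rosický [LR, Theorem 9.13]. Their statement leaves $\lambda$ unquantified; it means "for some $\lambda$", as in their proof. The implications (d) ⇒ (c) and (b) ⇒ (a) are immediate. We prove (a) ⇒ (d) in §3 and (c) ⇒ (b) in §4.

**Theorem B.** *Let $\mathcal V$ be simplicial sets with the Kan–Quillen model structure. If (VP) fails, there is a homotopy locally $\aleph_1$-presentable $\mathcal V$-category that does not satisfy (c).*

Theorem B is proved in §5 and is not needed for Theorem A.

### Previous work and what is new

Dugger [D] showed that combinatorial model categories are Quillen equivalent to localizations of simplicial presheaf categories. Lurie [Lu, A.3.7.6] characterized the quasi-categories arising from combinatorial simplicial model categories. Rosický [Ro] treated simplicial categories. Lack and Rosický [LR] repaired a gap in that treatment by assuming (VP), and passed to general $\mathcal V$. Theirs is the only earlier proof of the enriched theorem that we know. We simplify both directions.

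**(c) ⇒ (b).** The proof in [LR] has three stages. It shows that $\operatorname{Int}\mathcal M$ is "strongly" homotopy locally presentable (9.8), that this implies homotopy local presentability (9.7), and that the latter descends along Dwyer–Kan equivalences (9.11). These stages rest on results about invariance, preservation and reflection of homotopy colimits (§§5–7 there). They also use the theorem that a Dwyer–Kan equivalence induces a Quillen equivalence of presheaf categories (7.2).

We replace this development by one criterion: a cocone in $\mathcal K$ is a homotopy colimit exactly when its transpose in $\mathcal M$ is a weak equivalence. Cocompleteness follows at once. Presentability and density each reduce to a filtered colimit of weak equivalences.

**(a) ⇒ (d).** The proof in [LR, 4.8 and 9.10] builds an ordinal-indexed chain of localized model structures. It invokes [RT] for a localization at a proper class, and uses Smith's theorem [Be] to show that the chain stabilizes. We replace this by one lifting argument, and localize once, at a set.

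**Borrowed ideas.** The comparison map $\gamma$ in §3 is from [LR], where the sufficiency of (a) is implicit. Factoring lifting problems through a set of equivalences is the idea of Smith's solution set condition [Be], which Rosický and Tholen [RT] connected with (VP). The use of large filtered colimits follows Dugger [D]. The graph category in §5 is a classical example from the theory of (VP); see [AR, Chapter 6]. To our knowledge, Theorem B is new.

No result of [LR] is used below.

## 2. Standard facts

Besides elementary model category theory, we use the following background. The proof in [LR] rests on the same background.

**(F1) Mapping objects** [Ho, Chapters 1 and 4]. Let $\mathcal M$ be a model $\mathcal V$-category. For cofibrant $B$ and fibrant $Y$, the object $\mathcal M(B,Y)$ is fibrant. On such objects, $\mathcal M(-,-)$ preserves weak equivalences in each variable, and
$$\operatorname{Ho}\mathcal V(I,\mathcal M(B,Y))\cong\operatorname{Ho}\mathcal M(B,Y).$$
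Thus the homotopy category of $\operatorname{Int}\mathcal M$ is equivalent to $\operatorname{Ho}\mathcal M$. By the Yoneda lemma, a map $f$ between cofibrant objects is a weak equivalence if and only if $\mathcal M(f,Y)$ is one for every fibrant $Y$. It suffices to test one fibrant $Y$ in each weak equivalence class.

For such a map $f$, call a fibrant object $Y$ *$f$-local* if $\mathcal M(f,Y)$ is a weak equivalence. This property is invariant under weak equivalences of fibrant objects. For a set $\Sigma$ of such maps, *$\Sigma$-local* means $f$-local for every $f\in\Sigma$.

**(F2) Presheaves** [Sh, §24]. The projective structure makes $\widehat{\mathcal D}$ a combinatorial model $\mathcal V$-category, with pointwise weak equivalences and fibrations. Its generating (trivial) cofibrations are the maps $i\cdot y_d$, where $i$ is a generating (trivial) cofibration of $\mathcal V$. It has a cofibrant replacement $\mathcal V$-functor $Q$, with a $\mathcal V$-natural trivial fibration $q\colon Q\to1$.

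If $T\colon\mathcal D\to\mathcal M$ has cofibrant values, then
$$-*T\colon\widehat{\mathcal D}\rightleftarrows\mathcal M:\mathcal M(T,-)$$
is a Quillen adjunction, because the right adjoint preserves fibrations and trivial fibrations.

**(F3) Localization at a set** [Ba, Theorem 4.46]. Let $\Sigma$ be a set of maps between cofibrant objects of $\widehat{\mathcal D}$. The enriched left Bousfield localization at $\Sigma$ exists and is a combinatorial model $\mathcal V$-category. It has the same underlying $\mathcal V$-category and cofibrations as $\widehat{\mathcal D}$, and its weak equivalences include those of $\widehat{\mathcal D}$. Its fibrant objects are the $\Sigma$-local fibrant objects of $\widehat{\mathcal D}$.

Barwick's hypotheses hold here. The generating maps of $\mathcal V$ and $\widehat{\mathcal D}$ have cofibrant domains. Also, $\widehat{\mathcal D}$ is left proper, because $\mathcal V$ is left proper and projective cofibrations are pointwise cofibrations.

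**(F4) Filtered colimits** [D, §§2 and 7]. Call $\lambda$ *admissible* for a combinatorial model category if:

- the category is locally $\lambda$-presentable;
- the generating cofibrations and trivial cofibrations have $\lambda$-presentable domains and codomains;
- weak equivalences are closed under $\lambda$-filtered colimits.

Every sufficiently large $\lambda$ is admissible. For admissible $\lambda$, the ordinary small object argument of length $\lambda$ gives a cofibrant replacement $\Gamma\to1$ and a fibrant replacement $1\to R$, with $\Gamma$ and $R$ preserving $\lambda$-filtered colimits. These functors need not be enriched.

If $\lambda$ is admissible for $\mathcal V$, it is admissible for every $\widehat{\mathcal D}$. This follows from (F2), since colimits are pointwise and $\widehat{\mathcal D}_0(X\cdot y_d,F)\cong\mathcal V_0(X,Fd)$.

**(F5) Accessible functors** [AR, 2.19 and 2.23; MP, §2.4]. A functor between locally presentable categories is *accessible* if it preserves $\lambda$-filtered colimits for some $\lambda$. Right adjoints are accessible. Given a set of accessible functors, there are arbitrarily large $\lambda$ for which all of them preserve $\lambda$-presentable objects.

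## 3. From a dense subcategory to a model category

We first restate density in terms of homotopy colimits.

**Lemma 1.** *A small full subcategory $\mathcal A$ of a fibrant $\mathcal V$-category $\mathcal K$ is homotopy dense if and only if the cocone $q\colon QEC\to EC=\mathcal K(\iota,C)$ is a homotopy colimit for every $C\in\mathcal K$.*

*Proof.* By $\mathcal V$-naturality of $q$, the map $\beta_q$ is the composite
$$\mathcal K(C,X)\xrightarrow{\ QE\ }\widehat{\mathcal A}(QEC,QEX)\xrightarrow{\ q_*\ }\widehat{\mathcal A}(QEC,EX).$$
The second map is a weak equivalence by (F1). ∎

The next lemma is the only use of (VP).

**Lemma 2.** *Assume (VP). Let $\mathcal P$ be a combinatorial model $\mathcal V$-category, and let $\mathcal F$ be a class of fibrations between objects of $\operatorname{Int}\mathcal P$. There is a set $\Sigma\subseteq\mathcal F$ such that every $p\in\mathcal F$ with $\Sigma$-local domain and codomain is a weak equivalence.*

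*Proof.* Suppose not. By recursion, choose for each ordinal $\alpha$ a map $p_\alpha\in\mathcal F$ that is not a weak equivalence, and whose domain and codomain are $p_\beta$-local for all $\beta<\alpha$.

Since $p_\alpha$ is not a trivial fibration, there is a generating cofibration $i_\alpha$ and a commutative square $\sigma_\alpha\colon i_\alpha\to p_\alpha$ with no diagonal filler. The generating cofibrations form a set. After passing to a proper subclass of the indices and reindexing, we may therefore assume that all the $i_\alpha$ equal one map $i$.

The $\sigma_\alpha$ are objects of the locally presentable category $i\downarrow\mathcal P_0^{\to}$. By (VP), some $\sigma_\alpha$ factors through some $\sigma_\beta$ with $\beta<\alpha$:
$$\begin{array}{ccccc}
U&\xrightarrow{\ a\ }&Y&\xrightarrow{\ b\ }&Z\\
{\scriptstyle i}\downarrow&&\downarrow{\scriptstyle p_\beta}&&\downarrow{\scriptstyle p_\alpha}\\
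U'&\xrightarrow{\ a'\ }&Y'&\xrightarrow{\ b'\ }&Z'.
\end{array}$$
Factor $p_\beta$ as a cofibration $k\colon Y\to Y''$ followed by a trivial fibration $t\colon Y''\to Y'$. Lifting $i$ against $t$ gives $d\colon U'\to Y''$ with $di=ka$ and $td=a'$.

The objects $Z$ and $Z'$ are $p_\beta$-local, hence $k$-local. So $\mathcal P(k,Z)$ and $\mathcal P(k,Z')$ are trivial fibrations. By two-out-of-three, the fibration
$$\mathcal P(Y'',Z)\longrightarrow\mathcal P(Y,Z)\times_{\mathcal P(Y,Z')}\mathcal P(Y'',Z')$$
is also trivial. As $I$ is cofibrant, the pair $(b,b't)$ lifts to a map $e\colon Y''\to Z$ with $ek=b$ and $p_\alpha e=b't$. Then $ed$ is a diagonal filler for $\sigma_\alpha$, a contradiction. ∎

**Proof of (a) ⇒ (d).** Let $\mathcal A$ be homotopy dense in $\mathcal K$, and put $\mathcal P=\widehat{\mathcal A}$. Let $\mathcal F$ consist of the fibrations $p$ between objects of $\operatorname{Int}\mathcal P$ for which every $EX$ is $p$-local. Take $\Sigma\subseteq\mathcal F$ from Lemma 2, and let $\mathcal M$ be the localization of $\mathcal P$ at $\Sigma$.

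Each $EX$ is fibrant and $\Sigma$-local, hence so is each $QEX$. We obtain a $\mathcal V$-functor
$$QE\colon\mathcal K\to\operatorname{Int}\mathcal M,$$
which is a weak equivalence on hom-objects by density. It remains to show that every $H\in\operatorname{Int}\mathcal M$ is weakly equivalent to some $QEC$.

Since $H$ is a cofibrant weight, there is a homotopy colimit $\delta\colon H\to\mathcal K(\iota,C)=EC$. Lift it through $q$ to a map $\gamma\colon H\to QEC$. For every $X\in\mathcal K$,
$$\beta_\delta=\mathcal P(\gamma,EX)\circ\beta_q .$$
Here $\beta_\delta$ is a weak equivalence by the choice of $\delta$, and $\beta_q$ is one by Lemma 1. Thus every $EX$ is $\gamma$-local.

Factor $\gamma$ in $\mathcal P$ as a trivial cofibration $H\to H'$ followed by a fibration $p\colon H'\to QEC$. Then $p\in\mathcal F$. Its codomain is $\Sigma$-local, and its domain is $\Sigma$-local because $H$ is. By the choice of $\Sigma$, the map $p$ is a weak equivalence. Hence so is $\gamma$. ∎

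## 4. From a model category to homotopy local presentability

Fix a fibrant $\mathcal V$-category $\mathcal K$, a combinatorial model $\mathcal V$-category $\mathcal M$, and a Dwyer–Kan equivalence $W\colon\mathcal K\to\operatorname{Int}\mathcal M$. We do not assume (VP).

For a cocone $\delta\colon G\to\mathcal K(S,C)$ with $G$ cofibrant, let
$$\delta^\sharp\colon G*WS\longrightarrow WC$$
be the transpose of $G\to\mathcal K(S,C)\to\mathcal M(WS,WC)$. By (F2), it is a map between cofibrant objects.

**Lemma 3.** *The cocone $\delta$ is a homotopy colimit if and only if $\delta^\sharp$ is a weak equivalence. Moreover, $\mathcal K$ is homotopy cocomplete.*

*Proof.* For $X\in\mathcal K$, functoriality of $W$ gives a commutative square
$$\begin{array}{ccl}
\mathcal K(C,X)&\xrightarrow{\ \beta_\delta\ }&\widehat{\mathcal D}(G,\mathcal K(S,X))\\
\downarrow&&\qquad\downarrow\\
\mathcal M(WC,WX)&\xrightarrow{\ (\delta^\sharp)^*\ }&\mathcal M(G*WS,WX)\cong\widehat{\mathcal D}(G,\mathcal M(WS,WX)).
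\end{array}$$
The vertical maps are weak equivalences, and the objects $WX$ meet every weak equivalence class of $\mathcal M$. The first claim follows from (F1).

Now let $G$ and $S$ be given. Choose $C$ with $WC\cong G*WS$ in $\operatorname{Ho}\mathcal M$. The weak equivalence $\mathcal K(S,C)\to\mathcal M(WS,WC)$ and the derived adjunction of (F2) give a bijection
$$\operatorname{Ho}\widehat{\mathcal D}(G,\mathcal K(S,C))\cong\operatorname{Ho}\mathcal M(G*WS,WC),\qquad[\delta]\mapsto[\delta^\sharp].$$
Every element on the left is represented by a cocone, since $G$ is cofibrant and $\mathcal K(S,C)$ is fibrant. Choose a cocone corresponding to an isomorphism. ∎

Apply the lemma to the identity functor of $\operatorname{Int}\mathcal V$. It shows that, in any fibrant $\mathcal V$-category, $\mathcal K(A,-)$ preserves a homotopy colimit $\delta$ if and only if the map
$$\delta_A\colon G*\mathcal K(A,S)\longrightarrow\mathcal K(A,C)\tag{1}$$
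induced by $\delta$ and composition is a weak equivalence.

Call a cofibrant weight *$\lambda$-flat* if it is weakly equivalent to a $\lambda$-filtered colimit of presheaves, each weakly equivalent to a representable. On the free $\mathcal V$-category on a $\lambda$-filtered category $\mathcal J$, we have $\Delta I=\operatorname{colim}_{j\in\mathcal J}y_j$. So the weights of $\lambda$-filtered homotopy colimits are $\lambda$-flat.

**Lemma 4.** *Let $A\in\mathcal K$. For all sufficiently large $\lambda$, the functor $\mathcal K(A,-)$ preserves all homotopy colimits with $\lambda$-flat weights. In particular, $A$ is homotopy $\lambda$-presentable.*

*Proof.* Take $\lambda$ admissible for $\mathcal V$ and $\mathcal M$, and so large that the right adjoint $\mathcal M(WA,-)\colon\mathcal M_0\to\mathcal V_0$ preserves $\lambda$-filtered colimits. Given $S\colon\mathcal D\to\mathcal K$, consider the canonical composite
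$$\theta_F\colon\ F*\mathcal K(A,S)\to F*\mathcal M(WA,WS)\to\mathcal M(WA,F*WS)\to\mathcal M(WA,R(F*WS)).$$
It is natural in $F\in\widehat{\mathcal D}_0$. As functors of $F$, its source and target preserve $\lambda$-filtered colimits. By (F1), (F2) and Ken Brown's lemma, they also preserve weak equivalences between cofibrant objects.

Consider the class of those $F$ for which $\theta_{\Gamma F}$ is a weak equivalence. It is invariant under weak equivalence, and closed under $\lambda$-filtered colimits by (F4). A cofibrant $F$ belongs to it exactly when $\theta_F$ is a weak equivalence. It contains each $y_d$, since $\theta_{y_d}$ is the composite of weak equivalences
$$\mathcal K(A,Sd)\to\mathcal M(WA,WSd)\to\mathcal M(WA,RWSd).$$
Hence $\theta_G$ is a weak equivalence for every $\lambda$-flat $G$.

Let $\delta\colon G\to\mathcal K(S,C)$ be a homotopy colimit with such a weight. Since $W$ preserves composition, the square
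$$\begin{array}{ccl}
G*\mathcal K(A,S)&\xrightarrow{\ \theta_G\ }&\mathcal M(WA,R(G*WS))\\
{\scriptstyle\delta_A}\downarrow&&\qquad\downarrow{\scriptstyle(R\delta^\sharp)_*}\\
\mathcal K(A,C)&\longrightarrow&\mathcal M(WA,RWC)
\end{array}$$
commutes. The horizontal maps are weak equivalences, and the right map is one by Lemma 3. So $\delta_A$ is a weak equivalence. ∎

**Lemma 5.** *$\mathcal K$ has a small homotopy dense subcategory.*

*Proof.* **Choice of $\mathcal A$.** Take $\kappa$ admissible for $\mathcal V$ and $\mathcal M$. Use replacement functors $\Gamma$ and $R$ that preserve $\kappa$-filtered colimits. Let $X$ range over representatives of the $\kappa$-presentable objects of $\mathcal V$. By (F5), there is $\lambda\ge\kappa$ such that all the functors $X\cdot\Gamma(-)\colon\mathcal M_0\to\mathcal M_0$ preserve $\lambda$-presentable objects.

If $B\in\mathcal M_0$ is $\lambda$-presentable, then each functor
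$$\mathcal V_0(X,\mathcal M(\Gamma B,-))\cong\mathcal M_0(X\cdot\Gamma B,-)$$
preserves $\lambda$-filtered colimits. The functors $\mathcal V_0(X,-)$ preserve these colimits and jointly reflect isomorphisms. Therefore $\mathcal M(\Gamma B,-)$ preserves $\lambda$-filtered colimits.

For each $\lambda$-presentable $B$, up to isomorphism, choose $A_B\in\mathcal K$ and a weak equivalence $\Gamma B\to WA_B$. Let $\iota\colon\mathcal A\hookrightarrow\mathcal K$ be the small full subcategory on the objects $A_B$.

**Reduction to a counit.** Consider the Quillen adjunction
$$L=-*W\iota\colon\widehat{\mathcal A}\rightleftarrows\mathcal M:N=\mathcal M(W\iota,-).$$
Call a fibrant $Y\in\mathcal M$ *good* if the derived counit $\varepsilon_Y\colon L\Gamma NY\to Y$ is a weak equivalence. Goodness is invariant under weak equivalence. It can be tested with any weak equivalence $G\to NY$ from a cofibrant $G$: the object $Y$ is good exactly when the transpose $LG\to Y$ is a weak equivalence.

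For $C\in\mathcal K$, the weak equivalence $QEC\to EC\to NWC$ has transpose $q^\sharp$. By Lemmas 1 and 3, it therefore suffices to show that every fibrant object is good.

For $A\in\mathcal A$, the weak equivalence $y_A=EA\to NWA$ has as its transpose the isomorphism $Ly_A\cong WA$. So $WA$ is good.

**Every fibrant $Y$ is good.** Write $Y=\operatorname{colim}_jB_j$ as a $\lambda$-filtered colimit of $\lambda$-presentable objects. Put $Z_j=RB_j$ and $Z=RY=\operatorname{colim}_jZ_j$. Each $Z_j$ is weakly equivalent to $WA_{B_j}$, and so is good.

The map $\operatorname{colim}_jNZ_j\to NZ$ is a weak equivalence. Indeed, its component at $A_B$ is the top row of the square
$$\begin{array}{ccc}
\operatorname{colim}_j\mathcal M(WA_B,Z_j)&\longrightarrow&\mathcal M(WA_B,Z)\\
\downarrow&&\downarrow\\
\operatorname{colim}_j\mathcal M(\Gamma B,Z_j)&\xrightarrow{\ \cong\ }&\mathcal M(\Gamma B,Z),
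\end{array}$$
whose vertical maps are weak equivalences by (F1) and (F4).

The functor $L\Gamma$ preserves weak equivalences and $\lambda$-filtered colimits. So the first map in
$$\operatorname{colim}_jL\Gamma NZ_j\longrightarrow L\Gamma NZ\xrightarrow{\ \varepsilon_Z\ }Z$$
is a weak equivalence. The composite is $\operatorname{colim}_j\varepsilon_{Z_j}$, which is also a weak equivalence. Thus $Z$ is good, and so is $Y$. ∎

**Proof of (c) ⇒ (b).** Lemma 3 gives homotopy cocompleteness, and Lemma 5 gives a small homotopy dense subcategory. By Lemma 4, all objects of that subcategory are homotopy $\lambda$-presentable for a single sufficiently large $\lambda$. ∎

This completes the proof of Theorem A.

## 5. Vopěnka's principle is necessary

Homotopy presentability, as defined in [LR], is tested only on strictly commuting filtered diagrams. We construct a simplicial category in which all such $\aleph_1$-filtered diagrams are eventually constant. There is no conflict with [Lu, A.3.7.6], where presentability is tested on homotopy coherent diagrams.

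**Proof of Theorem B.** A *graph* is a set with a binary relation. If (VP) fails, there is a proper class $\mathcal R$ of graphs with no morphisms among them except identities [AR, 2.65 and 6.3]. Their cardinalities are unbounded, and we may assume they are all infinite.

**An ordinary category.** Let $\mathcal C$ be the full subcategory of graphs consisting of the terminal graph $1$ and all graphs that receive no morphism from any member of $\mathcal R$. It is reflective, since every other graph has reflection $1$. Hence it is cocomplete. It contains every induced subgraph on a proper subset of a member of $\mathcal R$.

Let $v$ be a single vertex with no loop, and let $e$ be a single edge $0\to1$. Every $T\in\mathcal R$ has an edge, since otherwise it would have a constant endomorphism. A morphism from $T$ to $e$ or $v$ would therefore give an endomorphism of $T$ with finite image. So $v,e\in\mathcal C$. They form a dense subcategory of graphs, and hence of $\mathcal C$.

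**A simplicial category.** Let $\mathcal K$ have the objects of $\mathcal C$. A vertex of $\mathcal K(X,Y)$ is a pair $(f,n)$, where $f\in\mathcal C(X,Y)$ and $n\in\mathbb N$, with $n=0$ allowed only if $f$ is an identity. Call $n$ its *length*. Let $\mathcal K(X,Y)$ be the nerve of the groupoid on these pairs with one arrow $(f,n)\to(g,m)$ if $f=g$, and none otherwise. Composition composes the maps and adds the lengths.

Then $\mathcal K$ is fibrant. Regard $\mathcal C$ as having discrete hom-objects. The projection $\pi\colon\mathcal K\to\mathcal C$ is a trivial fibration on hom-objects.

**Cocompleteness and density.** For $S\colon\mathcal D\to\mathcal K$ and cofibrant $G$, the map
$$\widehat{\mathcal D}(G,\mathcal K(S,X))\longrightarrow\widehat{\mathcal D}(G,\mathcal C(\pi S,X))$$
is a trivial fibration. Its target is the discrete set of natural transformations $\pi_0G\to\mathcal C(\pi S,X)$ of presheaves on $\pi_0\mathcal D$.

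So cocones lift along $\pi$. Moreover, a cocone in $\mathcal K$ is a homotopy colimit exactly when it exhibits its vertex as the set-weighted colimit $\pi_0G*\pi S$ in $\mathcal C$. Hence $\mathcal K$ is homotopy cocomplete. For $\mathcal A=\{v,e\}$ we have $\pi_0QEC=\mathcal C(\pi\iota,C)$, so $\mathcal A$ is homotopy dense by Lemma 1.

If $G$ has weakly contractible values, the homotopy colimit is $\operatorname{colim}\pi S$. Since $\pi_0$ preserves colimits and finite products, the map (1) then induces on components the comparison map
$$\operatorname{colim}_j\mathcal C(A,\pi Sj)\longrightarrow\mathcal C(A,\operatorname{colim}\pi S).\tag{2}$$

**Every object $A$ is homotopy $\aleph_1$-presentable.** Let $S\colon\mathcal J\to\mathcal K_0$ be an $\aleph_1$-filtered diagram. There is an object $j$ such that $S$ sends every arrow out of $j$ to an arrow of length zero. Otherwise there would be a chain $j_0\to j_1\to\cdots$ whose arrows all have images of positive length. This chain has a cocone, with vertex $k$ say, and $S(j_0\to k)$ would have length at least $n$ for every $n$.

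Arrows of length zero are identities. So $S$ is constant on $j\downarrow\mathcal J$, which is connected and final in $\mathcal J$. Thus (2) is a bijection.

It remains to check that both sides of (1) are weakly equivalent to discrete sets. This is clear for the target. For the source, use (F4) with $\lambda=\aleph_0$. The weight $G$ is weakly equivalent to $\Gamma\Delta I=\operatorname{colim}_j\Gamma y_j$, so
$$G*\mathcal K(A,S)\simeq\operatorname{colim}_j\bigl(\Gamma y_j*\mathcal K(A,S)\bigr)\simeq\operatorname{colim}_j\mathcal C(A,\pi Sj).$$
Hence (1) is a weak equivalence, and $\mathcal K$ is homotopy locally $\aleph_1$-presentable.

**Condition (c) fails.** Given $\lambda$, choose $T\in\mathcal R$ with at least $\lambda$ vertices. Let $\mathcal J$ be the $\lambda$-filtered poset of its induced subgraphs with fewer than $\lambda$ vertices. These lie in $\mathcal C$. Their colimit in graphs is $T$, so their colimit in $\mathcal C$ is $1$.

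Let $S\colon\mathcal D\hookrightarrow\mathcal K$ be the simplicial subcategory on these subgraphs, where $\mathcal D(j,k)$ is the component of $\mathcal K(j,k)$ over the inclusion if $j\subseteq k$, and is empty otherwise. Then $\pi_0\mathcal D=\mathcal J$, and each map $y_j\to\pi_0y_j$ is a weak equivalence. The presheaves $\pi_0y_j$ form a $\mathcal J$-indexed diagram whose colimit is the terminal presheaf. A cofibrant replacement $G$ of the terminal presheaf is therefore $\lambda$-flat.

For this weight and $A=v$, the map (2) sends the vertex set of $T$ to a point, so it is not a bijection. Thus, for every $\lambda$, the functor $\mathcal K(v,-)$ fails to preserve some homotopy colimit with $\lambda$-flat weight. By Lemma 4, $\mathcal K$ does not satisfy (c). ∎

Together, Theorems A and B show that, for simplicial sets, the implication (b) ⇒ (c) is equivalent to Vopěnka's principle.

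## References

- **[AR]** J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.
- **[Ba]** C. Barwick, On left and right model categories and left and right Bousfield localizations, *Homology Homotopy Appl.* 12(2) (2010), 245–320.
- **[Be]** T. Beke, Sheafifiable homotopy model categories, *Math. Proc. Cambridge Philos. Soc.* 129 (2000), 447–475.
- **[D]** D. Dugger, Combinatorial model categories have presentations, *Adv. Math.* 164 (2001), 177–201.
- **[Ho]** M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, American Mathematical Society, 1999.
- **[LR]** S. Lack and J. Rosický, Homotopy locally presentable enriched categories, *Theory Appl. Categ.* 31 (2016), no. 25, 712–754; arXiv:1311.3712. Numbering follows the arXiv version dated April 27, 2015.
- **[Lu]** J. Lurie, *Higher Topos Theory*, Ann. of Math. Stud. 170, Princeton University Press, 2009.
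- **[MP]** M. Makkai and R. Paré, *Accessible Categories: The Foundations of Categorical Model Theory*, Contemp. Math. 104, American Mathematical Society, 1989.
- **[Ro]** J. Rosický, On homotopy varieties, *Adv. Math.* 214 (2007), 525–550; corrigendum, *Adv. Math.* 259 (2014), 841–842.
- **[RT]** J. Rosický and W. Tholen, Left-determined model categories and universal homotopy theories, *Trans. Amer. Math. Soc.* 355 (2003), 3611–3623.
- **[Sh]** M. Shulman, Homotopy limits and colimits and enriched homotopy theory, arXiv:math/0610194v3, 2009.
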